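\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Cbar}{\overline{M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\baselineskip=16pt

\title[Tautological Classes via the Diagonal]{Tautological Classes on the Moduli Spaces of Stable Maps to Flag Varieties via the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
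We give a short proof of Oprea's theorem that the spaces of genus zero stable maps to $SL$ flag varieties have only tautological rational cohomology. It rests on one Euler class computation on the space of stable maps to the square of the target.
\end{abstract}

\maketitle

Boundary divisors generate the cohomology ring of the space $\Cbar_{0,n}$ of stable rational curves, by a theorem of Keel \cite{Ke}. Oprea \cite{O} proved the analogue for genus zero stable maps to a flag variety $X$ of type $A$, by analyzing the locus of irreducible domains and then inducting over the boundary. We deduce Oprea's theorem from Keel's in one step, by comparing maps to $X$ with maps to $X\times X$.

\subsection{The tautological rings.}
Let $X$ be a projective homogeneous variety, $\beta\in H_2(X,\mathbb Z)$, and $S$ a finite set. We write $\Mbar_{0,S}(X,\beta)$ for the stack of genus zero stable maps of class $\beta$ with markings indexed by $S$. A dual graph $\Gamma$ determines a fibered product $\Mbar(\Gamma)$ of such stacks, with one factor for each vertex. These spaces carry evaluation morphisms $\ev_i$ to $X$, and they are related by forgetful morphisms $\pi$ and gluing morphisms $\gl$.

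\begin{definition}[Oprea, \cite{O}]\label{taut}
Consider the families of subrings of the rings $H^*(\Mbar(\Gamma),\mathbb Q)$ which contain every class $\ev_i^*a$, $a\in H^*(X,\mathbb Q)$, and are stable under all $\pi_*$ and $\gl_*$. A class is \emph{tautological} if it lies in the least such family.
\end{definition}

\begin{theorem}[Oprea, \cite{O}]\label{main}
If $X$ is a complex $SL$ flag variety, partial or complete, then every rational cohomology class on $\Mbar_{0,n}(X,\beta)$ is tautological, for all $n$ and $\beta$.
\end{theorem}

For $X=\mathbb P^r$ there is a second proof by torus actions \cite{O1}, and Musta\c t\u a and Musta\c t\u a have found presentations of the rings \cite{MM1,MM2}. For arbitrary flags, the only proof we know is the original one. It combines the weight spectral sequence, the cohomology of Quot and Hyper-Quot schemes, separate equivariant computations for $n=0,1,2$, the degeneration of the Leray spectral sequence for the boundary divisors, and a double induction. The related theorem of Bae and Schmitt on prestable curves \cite{BS} is also proved by induction over the boundary.

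The proof below needs none of these tools, and it produces a more explicit spanning set. For $|T|\geq3$, let $\st:\Mbar_{0,T}(X,\beta)\to\Cbar_{0,T}$ be the morphism which stabilizes the domain.

\begin{definition}\label{elem}
A class on $\Mbar_{0,S}(X,\beta)$ is \emph{elementary} if it is a linear combination of classes
\begin{equation}\label{form}
\pi_*(\st^*\gamma\cdot\ev^*a),\qquad \gamma\in H^*(\Cbar_{0,T}),\quad a\in H^*(X^{T\setminus S}).
\end{equation}
Here $T\supset S$ is any finite set with $|T|\geq3$, the morphism $\pi$ forgets the markings in $T\setminus S$, and $\ev$ evaluates at these same markings.
\end{definition}

\begin{theorem}\label{strong}
If $X$ is a complex $SL$ flag variety, then every rational cohomology class on $\Mbar_{0,S}(X,\beta)$ is elementary.
\end{theorem}

Keel's theorem shows that elementary classes are tautological (Lemma \ref{keel}), so Theorem \ref{strong} implies Theorem \ref{main}.

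\subsection{Idea of the proof.}
Put $\M=\Mbar_{0,S}(X,\beta)$ and $\Y=\Mbar_{0,S}(X\times X,(\beta,\beta))$. The projections and the diagonal of $X\times X$ induce morphisms $p_1,p_2:\Y\to\M$ and $\delta:\M\to\Y$. Since $p_1\delta=p_2\delta=\id$, every class $\alpha$ on $\M$ satisfies
\begin{equation}\label{identity}
\alpha=p_{1*}\delta_*\delta^*p_2^*\alpha=p_{1*}(\delta_*1\cdot p_2^*\alpha).
\end{equation}
The diagonal of $X$ is cut out by a section of a globally generated vector bundle. This makes $\delta_*1$ an Euler class, and Grothendieck--Riemann--Roch shows that it is elementary. On the other hand, a map to $X\times X$ is a pair of maps with a common domain, which gives $p_{1*}p_2^*=\st^*\st_*$ once there are three markings. The right side of \eqref{identity} therefore depends on $\alpha$ only through classes on spaces of stable \emph{curves}, and it has the form \eqref{form}.

Extracting generators from a Chern class formula for the diagonal is a method of Ellingsrud--Str\o mme \cite{ES} and Beauville \cite{Bea}. Oprea applies it to the Hyper-Quot scheme in \cite[Section 2.5]{O}, and that step of his proof is the closest antecedent of ours. The bundle on $X\times X$ is due to Fulton \cite{F}. The Euler class formula for maps to a zero locus is due to Kontsevich \cite{Ko}; see also \cite{KKP}. The identity $p_{1*}p_2^*=\st^*\st_*$ is the product formula of Kontsevich--Manin \cite{KM1} and Behrend \cite{Beh}. Our contribution is to place the diagonal in $\Y$ instead of $\M\times\M$, which lets the method work on the Kontsevich space itself.

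\vskip.1in
\noindent{\bf Conventions and remarks.}
\begin{itemize}
\item[(i)] We work over $\mathbb C$, with rational coefficients. We only take the cohomology of smooth proper Deligne--Mumford stacks, so pushforwards are defined by Poincar\'e duality. For intersection theory on stacks we refer to \cite{V}.
\item[(ii)] We disregard empty moduli spaces. Thus $\beta$ is effective, and $|S|\geq3$ if $\beta=0$.
\item[(iii)] We quote three results: the basic properties of the moduli stacks, Keel's theorem, and Mumford's form of Grothendieck--Riemann--Roch (Facts \ref{basic}--\ref{mumford}). Versions of all three are also used in \cite{O}.
\end{itemize}

\subsection{Plan of the paper.}
Section 1 establishes the formal properties of elementary classes, for any homogeneous target. Section 2 proves the theorems and their analogue for Chow rings. Section 3 discusses other Lie types.

\section{Generalities about stable maps to homogeneous spaces}

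In this section $Z$ is any projective homogeneous variety $G/P$. The results will be applied to both $X$ and $X\times X$.

\subsection{The natural morphisms.}
We abbreviate
$$\M_S=\Mbar_{0,S}(Z,\beta),\qquad \Y_S=\Mbar_{0,S}(Z\times Z,(\beta,\beta)),$$
and write $\M_S^\circ$, $\Y_S^\circ$ for the open substacks of maps with smooth domain. A \emph{splitting} $\sigma=(I,b\,|\,J,b')$ consists of ordered decompositions $S=I\sqcup J$ and $\beta=b+b'$ for which
$$\M_\sigma=\Mbar_{0,I\cup y}(Z,b)\times_Z\Mbar_{0,J\cup z}(Z,b')$$
is nonempty. There are finitely many splittings. If $u,v$ are classes on the two factors, then $u\boxtimes v$ denotes the product of their pullbacks to $\M_\sigma$. As usual, $\psi_i$ is the first Chern class of the cotangent line at the marking $i$.

\begin{fact}[\cite{FP}, \cite{BM}]\label{basic}\
\begin{itemize}
\item[(i)] $\M_S$ is a smooth proper Deligne--Mumford stack of pure dimension $\dim Z+c_1(TZ)\cdot\beta+|S|-3$. The maps whose domain has $k$ nodes form a locus of codimension $k$, if there are any. In particular $\M_S^\circ$ is dense.
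\item[(ii)] The universal stable map is given by $\pi:\M_{S\cup x}\to\M_S$ and $\ev_x$. Hence forgetful morphisms are flat, and the \emph{divisor equation} $\pi_*\ev_x^*h=h\cdot\beta$ holds for $h\in H^2(Z)$.
\item[(iii)] $\M_\sigma$ is smooth of pure dimension $\dim\M_S-1$. The morphism $\gl:\M_\sigma\to\M_S$ is a closed embedding if $I$ and $J$ are nonempty.
\item[(iv)] A morphism of targets induces a morphism of moduli stacks, functorially, by composing and stabilizing. This is compatible with forgetting, evaluation and gluing, whenever the stacks involved are defined. The morphism from $Z$ to a point induces $\st$.
\item[(v)] $\st$ is smooth at every map $f:C\to Z$ whose pointed domain is stable, because $H^1(C,f^*TZ)=0$.
\end{itemize}
\end{fact}

\begin{fact}[Keel, \cite{Ke}]\label{keelfact}
The Chow ring of $\Cbar_{0,T}$ is generated by the boundary divisors, and it maps isomorphically to the cohomology ring.
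\end{fact}

\subsection{Three base change formulas.}
Call a commutative square of smooth proper stacks
$$\begin{CD}
W@>{q_2}>>U_2\\
@V{q_1}VV @VV{f_2}V\\
U_1@>{f_1}>>U_0
\end{CD}$$
\emph{admissible} if $f_1$ or $f_2$ is flat, and $W\to U_1\times_{U_0}U_2$ restricts to an isomorphism between dense open substacks. For such a square,
\begin{equation}\label{bc}
f_1^*f_{2*}=q_{1*}q_2^*.
\end{equation}
Indeed, the left side is the correspondence obtained by pulling back the diagonal of $U_0$ to $U_1\times U_2$. By flatness, this is the image of the cycle $[U_1\times_{U_0}U_2]$, which is in turn the image of $[W]$.

The second and third squares below give the product formula and the splitting axiom of Gromov--Witten theory \cite{KM1,BM,Beh}. In our setting they have short proofs, which we include.

\begin{lemma}\label{squares}
The following squares are admissible:
$$\begin{CD}
\M_{T\cup T'}@>{\pi}>>\M_{T'}\\
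@V{\pi}VV @VV{\pi}V\\
\M_T@>{\pi}>>\M_S
\end{CD}
\qquad\quad
\begin{CD}
\Y_T@>{p_2}>>\M_T\\
@V{p_1}VV @VV{\st}V\\
\M_T@>{\st}>>\Cbar_{0,T}
\end{CD}
\qquad\quad
\begin{CD}
\coprod_\sigma\M_\sigma@>{\st}>>D_{I|J}\\
@V{\gl}VV @VV{\iota}V\\
\M_S@>{\st}>>\Cbar_{0,S}
\end{CD}$$
In the first, $T\cap T'=S$. In the second, $|T|\geq3$. In the third, $S=I\sqcup J$ with $|I|,|J|\geq2$, the map $\iota$ is the inclusion of the boundary divisor $D_{I|J}=\Cbar_{0,I\cup y}\times\Cbar_{0,J\cup z}$, and $\sigma$ runs over the splittings with these $I$ and $J$.
\end{lemma}

\begin{proof}
We first check that $\st$ is flat. Given a stable map $m$, add markings until its domain is stable, and call the result $m'$. The composition $\st\circ\pi=\pi\circ\st$ is flat at $m'$ by Fact \ref{basic}(ii) and (v). Since $\pi$ is flat, $\st$ is flat at $m=\pi(m')$.

In the first two squares, both projections of the fiber product are therefore flat, hence open. So the locus where both domains are smooth is dense in the fiber product. In the first square this locus is $\M_T^\circ\times_{\M_S}\M_{T'}^\circ$. It contains $\M^\circ_{T\cup T'}$ as the dense open substack where the markings are distinct. In the second square it parametrizes a smooth pointed curve with two maps to $Z$ of class $\beta$, so it is $\Y_T^\circ$.

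In the third square, the fiber product is the divisor $\st^{-1}(D_{I|J})$. By Fact \ref{basic}(i) and (iii), the maps with exactly one node are dense both in this divisor and in $\coprod\M_\sigma$. The domain of such a map is stable, with two components marked by $I$ and $J$. Thus the map lies in exactly one of the closed substacks $\M_\sigma$, and the divisor is reduced there by Fact \ref{basic}(v).
\end{proof}

\subsection{Elementary classes.}

\begin{lemma}\label{keel}
Elementary classes are tautological.
\end{lemma}

\begin{proof}
In \eqref{form}, the class $\gamma$ is a polynomial in boundary divisors by Fact \ref{keelfact}. The third square gives $\st^*[D_{I|J}]=\sum_\sigma\gl_*1$, so $\st^*\gamma$ is tautological. The class $\ev^*a$ is tautological by the K\"unneth formula. Hence so is the pushforward of their product.
\end{proof}

The next lemma is a version, for classes, of the familiar use of the divisor equation to eliminate descendants from Gromov--Witten invariants \cite{KM2}. The self-intersection argument in (d) is standard; see \cite{FaP2}.

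\begin{lemma}\label{closure}\
\begin{itemize}
\item[(a)] If $u$ is elementary on $\M_T$, where $T\supset S$, and $a\in H^*(Z^{T\setminus S})$, then $\pi_*(u\cdot\ev^*a)$ is elementary on $\M_S$.
\item[(b)] The elementary classes form a graded subring of $H^*(\M_S)$.
\item[(c)] If $u,v$ are elementary classes on the factors of $\M_\sigma$, then $\gl_*(u\boxtimes v)$ is elementary.
\item[(d)] The classes $\psi_i^k\cdot\ev_i^*a$ are elementary, for $i\in S$, $k\geq0$ and $a\in H^*(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is the projection formula.

(b) Take two classes \eqref{form}, defined using sets $T$ and $T'$. After relabeling, $T\cap T'=S$. The first square and the projection formula give
$$\pi_*(\st^*\gamma\cdot\ev^*a)\cdot\pi_*(\st^*\gamma'\cdot\ev^*a')=\pi_*\big(\st^*(\pi^*\gamma\cdot\pi^*\gamma')\cdot\ev^*(a\times a')\big),$$
where the right side is pushed forward from $\M_{T\cup T'}$. The unit is clearly elementary if $|S|\geq3$. Otherwise $\beta\neq0$, and we use $\pi_*\ev^*(h\times h\times h)=(h\cdot\beta)^3$ with $h$ ample. The subring is graded because we may take $\gamma$ and $a$ homogeneous in \eqref{form}.

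(c) We may assume $u=\pi_*(\st^*\gamma_1\cdot\ev^*a_1)$ and $v=\pi_*(\st^*\gamma_2\cdot\ev^*a_2)$, with disjoint sets of forgotten markings. Pushforward by the flat morphism $\pi\times\pi$ commutes with restriction to $\M_\sigma$, by \eqref{bc}. Hence
$$\gl_*(u\boxtimes v)=\pi_*\big(\gl_*\st^*(\gamma_1\times\gamma_2)\cdot\ev^*(a_1\times a_2)\big).$$
By (a), it suffices to treat the following case: $|I|,|J|\geq2$, $\gamma\in H^*(D_{I|J})$, and the class in question is one of
$$w_b=\gl_*\st^*\gamma,\quad\text{pushed forward from }\M_{(I,b\,|\,J,\beta-b)}.$$
The third square shows that $\sum_bw_b=\st^*\iota_*\gamma$ is elementary. We separate the summands by their degrees.

Let $h_1,\dots,h_m\in H^2(Z)$. Enlarge $I$ to $I'$ by adding $m$ markings, and let $\widetilde\gamma$ be the pullback of $\gamma$ to $D_{I'|J}$. Apply the third square to $I'\sqcup J$, and then the divisor equation at each new marking. Since the new markings lie on the side of degree $b$, we obtain
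$$\pi_*\big(\st^*\iota_*\widetilde\gamma\cdot\ev^*(h_1\times\dots\times h_m)\big)=\sum_b(h_1\cdot b)\cdots(h_m\cdot b)\,w_b.$$
The left side has the form \eqref{form}. Therefore $\sum_bP(b)w_b$ is elementary for every polynomial function $P$ on $H_2(Z,\mathbb Q)$. As $H_2(Z,\mathbb Z)$ is torsion free, the degrees $b$ are finitely many distinct points of this vector space. Now choose $P$ equal to $1$ at one of them and $0$ at the others.

(d) The $i$th section $s_i:\M_S\to\M_{S\cup x}$ is the gluing morphism for the splitting $(\{i,x\},0\,|\,S\setminus i,\beta)$. Thus $D=s_{i*}1$ and its powers are elementary, by (b) and (c). Since $s_i^*D=-\psi_i$ and $\ev_x\circ s_i=\ev_i$, we have
$$(-\psi_i)^k\cdot\ev_i^*a=\pi_*(D^{k+1}\cdot\ev_x^*a).$$
This class is elementary by (a).
\end{proof}

\subsection{Mumford's formula.}
Let $K$ be a globally generated vector bundle on $Z$. For a genus zero stable map $f:C\to Z$, the bundle $f^*K$ is a quotient of a trivial bundle, so $H^1(C,f^*K)=0$. Hence
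$$\E_K=\pi_*\ev_x^*K$$
is a vector bundle on $\M_S$ of rank $\operatorname{rk}K+c_1(K)\cdot\beta$, and its formation commutes with base change. Its Chern character is given by Mumford's Grothendieck--Riemann--Roch computation \cite{Mu}, in its version for stable maps \cite{FaP1,CG}.

\begin{fact}[{\cite[Appendix 1]{CG}}]\label{mumford}
Write $t/(e^t-1)=\sum B_rt^r/r!$, and omit terms with negative exponents. Then
\begin{multline*}
\ch\E_K=\sum_{r\geq0}\frac{B_r}{r!}\Big[\pi_*(\psi_x^r\cdot\ev_x^*\ch K)-\sum_{i\in S}\psi_i^{r-1}\cdot\ev_i^*\ch K\\
+\frac12\sum_\sigma\sum_{j+k=r-2}(-1)^j\,\gl_*\big((\psi_y^j\cdot\ev_y^*\ch K)\boxtimes\psi_z^k\big)\Big],
\end{multline*}
where $\sigma$ runs over all splittings.
\end{fact}

\begin{lemma}\label{chern}
The Chern classes of $\E_K$ are elementary.
\end{lemma}

\begin{proof}
Every term of the formula is elementary, by Lemma \ref{closure}(d), (a) and (c). The Chern classes are polynomials in the components of the Chern character, so Lemma \ref{closure}(b) applies.
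\end{proof}

\section{Stable maps to $SL$ flag varieties}

Let $X$ be the variety of flags $F_1\subset\dots\subset F_l\subset V$ of fixed dimensions in a vector space $V$. From now on,
$$\M_S=\Mbar_{0,S}(X,\beta),\qquad\Y_S=\Mbar_{0,S}(X\times X,(\beta,\beta)),$$
and $\delta:\M_S\to\Y_S$ is induced by the diagonal $\Delta:X\to X\times X$.

\subsection{The class of the diagonal.}

\begin{lemma}\label{diagonal}
The class $\delta_*1$ on $\Y_S$ is elementary.
\end{lemma}

\begin{proof}
Let $F_\bullet$ and $F'_\bullet$ be the two universal flags on $X\times X$. Consider the natural map of vector bundles
$$\End(V)\otimes\mathcal O\longrightarrow\bigoplus_{i=1}^l\Hom(F_i,V/F'_i).$$
It is equivariant for the transitive action of $GL(V)\times GL(V)$, so it has constant rank. Its image $K$ is therefore a subbundle, and $K$ is globally generated. On the diagonal, the kernel is the Lie algebra of the stabilizer of the flag. Hence $\Delta^*K=TX$.

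The identity of $V$ gives a section $s$ of $K$. A morphism from a scheme to $X\times X$ pulls $s$ back to zero exactly when $F_i\subset F'_i$ on that scheme for all $i$. As the ranks agree, this means $F_i=F'_i$. So the zero scheme of $s$ is the diagonal.

The section $s$ induces a section of the bundle $\E_K$ on $\Y_S$. This section vanishes on a family of stable maps $f$ if and only if $f^*s=0$, that is, if and only if $f$ factors through the diagonal. Thus $\delta$ identifies $\M_S$ with its zero substack. Since $(\beta,\beta)=\Delta_*\beta$, Fact \ref{basic}(i) gives
$$\operatorname{rk}\E_K=\dim X+c_1(TX)\cdot\beta=\dim\Y_S-\dim\M_S.$$
The stack $\Y_S$ is smooth, so the section is regular and
$$\delta_*1=c_{\mathrm{top}}(\E_K).$$
We conclude by Lemma \ref{chern}, applied to $Z=X\times X$.
\end{proof}

\subsection{The main result.}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strong}]
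By Lemma \ref{diagonal} and the K\"unneth formula for $X^{T\setminus S}\times X^{T\setminus S}$, we can write
$$\delta_*1=\sum_j\pi_*\big(\st^*\gamma_j\cdot p_1^*\ev^*a_j\cdot p_2^*\ev^*a'_j\big).$$
The $j$th term is pushed forward from some $\Y_{T_j}$ with $|T_j|\geq3$, and $\gamma_j\in H^*(\Cbar_{0,T_j})$, $a_j,a'_j\in H^*(X^{T_j\setminus S})$. These classes have even degree, so no signs occur below.

Let $\alpha\in H^*(\M_S)$ be arbitrary, and put
$$\alpha_j=\st^*\gamma_j\cdot\ev^*a'_j\cdot\pi^*\alpha\in H^*(\M_{T_j}).$$
Substitute the expression for $\delta_*1$ into \eqref{identity}. The morphisms $p_1,p_2$ commute with $\pi$, and $\st\circ p_2=\st$. The projection formula therefore gives
$$\alpha=\sum_jp_{1*}\pi_*\big(p_1^*\ev^*a_j\cdot p_2^*\alpha_j\big)=\sum_j\pi_*\big(\ev^*a_j\cdot p_{1*}p_2^*\alpha_j\big).$$
By the second square of Lemma \ref{squares}, $p_{1*}p_2^*=\st^*\st_*$. Hence
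\begin{equation}\label{final}
\alpha=\sum_j\pi_*\big(\st^*(\st_*\alpha_j)\cdot\ev^*a_j\big).
\end{equation}
Each term has the form \eqref{form}. So $\alpha$ is elementary, and it is tautological by Lemma \ref{keel}.
\end{proof}

The argument also applies to Chow rings. In \cite{O} these are reached through cohomology and a separate localization argument, and the introduction there raises the possibility of a purely algebraic proof. The following provides one over $\mathbb C$.

\begin{corollary}
For an $SL$ flag variety $X$, every rational Chow class on $\Mbar_{0,n}(X,\beta)$ is tautological, and the cycle class map to rational cohomology is an isomorphism.
\end{corollary}

\begin{proof}
Formula \eqref{bc}, the projection formula and Grothendieck--Riemann--Roch hold in rational Chow rings. So does the K\"unneth formula for powers of $X$, because $X$ has a cell decomposition. Thus Lemma \ref{keel} and equation \eqref{final} hold for Chow classes with the same proofs, which gives the first claim.

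The cycle class map is surjective because elementary classes are algebraic. If a Chow class $\alpha$ vanishes in cohomology, then so does each $\st_*\alpha_j$. By Fact \ref{keelfact} these classes vanish in the Chow ring, and \eqref{final} gives $\alpha=0$.
\end{proof}

\section{An open question}

Oprea conjectures that the Chow rings of the genus zero stable map spaces are tautological for every $X=G/P$ \cite[Conjecture 1]{O}. We used the assumption that $X$ has type $A$ only in Lemma \ref{diagonal}. Over $\mathbb C$, the conjecture would therefore follow from a positive answer to a question about a single class.

\begin{question}
For arbitrary $X=G/P$, is the Chow class $\delta_*1$ on $\Mbar_{0,n}(X\times X,(\beta,\beta))$ elementary?
\end{question}

The proof of Lemma \ref{diagonal} works whenever the diagonal of $X$ is the zero scheme of a section of a globally generated bundle of rank $\dim X$. This covers products of $SL$ flag varieties. The general case needs another idea: for smooth quadrics of odd dimension at least three, no vector bundle of rank $\dim X$ cuts out the diagonal \cite{PSP}.

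\end{document}
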